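# The order of magnitude of the Ramsey numbers $r(I_m,L_n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $r(I_m,L_n)$ be the least $N$ such that every oriented graph on $N$ vertices contains an independent set of size $m$ or a transitive tournament on $n$ vertices. We prove that $r(I_m,L_n)=\Theta_n\big(m^{n-1}/(\log m)^{n-2}\big)$ for every fixed $n\ge 3$.

## 1. Introduction

**Known results.** Ihringer, Rajendraprasad and Weinert [7, Theorem 1.3] proved that for every $n\ge3$,
$$r(I_m,L_n)\le C_n\frac{m^{n-1}}{(\log m)^{n-2}}.$$
With Kim's theorem [8], this gave $r(I_m,L_3)=\Theta(m^2/\log m)$.

For $n\ge4$ the best lower bounds come from the undirected Ramsey number, since $r(I_m,L_n)\ge r(I_m,K_n)$. Mattheus and Verstraëte [11] obtained $\Omega(m^3/\log^4m)$ for $n=4$. Bradač [4] obtained $\Omega(m^{n-1}/(\log m)^{2n-4})$ for all $n$. To my knowledge the best previous bound is
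$$r(I_m,L_n)\ge \frac{m^{n-1}}{(\log m)^{n-2+o(1)}}.$$
It is due to OpenAI [13, 14] for $n\ge5$, and Chen [5] and Lin and Zhang [10] deduced it for $n=4$.

**The new result.** We remove the remaining factor $(\log m)^{o(1)}$.

**Theorem 1.** *For every $n\ge3$ there is $c_n>0$ such that $r(I_m,L_n)\ge c_n m^{n-1}/(\log m)^{n-2}$ for all $m\ge2$. Consequently*
$$r(I_m,L_n)=\Theta_n\!\left(\frac{m^{n-1}}{(\log m)^{n-2}}\right).$$

The cases $n\ge4$ are new. By theorems of Erdős and Rado [6] and Baumgartner [3], this is also the order of the least $\ell$ with $\kappa\ell\to(\kappa m,n)^2$, for every infinite initial ordinal $\kappa$. Our proof uses the fact that an independent set spans no arc in either direction. It does not determine the order of $r(I_m,K_n)$.

**Method and credit.** We use Bradač's digraph on point–hyperplane flags [4]. As in [2, 4, 12], we count its independent sets and then pass to a random subgraph.

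Several parts of the strategy appear in [13, 14]: describing pairs of sets with few incidences by short messages, improving a description by sampling, and iterating while discarding old descriptions. In particular, Lemma 4 and Case 2 of Lemma 10 are versions of the validation step of [14]. Case 1 of Lemma 10 is related to the rank arguments of [4, 14].

There are two main new ingredients.

- Proposition 6 describes sparse pairs without the loss of a small power of $\log q$ incurred in [14]. Its proof is an operator-norm argument that works in every dimension.
- Sections 5 and 6 give an iteration that runs through an unbounded number of scales without shortening the independent set.

The proof of the lower bound is self-contained, apart from standard inequalities and Bertrand's postulate.

## 2. The construction

Fix $d\ge2$. Throughout, $q$ is a prime that is sufficiently large in terms of $d$, logarithms are natural, and $\sigma=\log q$. Implied constants depend only on $d$.

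Let $P$ be the set of *points*, that is, one-dimensional subspaces of $\mathbb F_q^{d+1}$. Write $x\perp y$ for orthogonality under the standard bilinear form. We identify a subspace $W$ with its set of points, and $\dim W$ is its vector dimension. Thus $|W|\le2q^{\dim W-1}$ and $\dim W^\perp=d+1-\dim W$. There are $q^{O(1)}$ subspaces.

Let $\Phi=\{(x,y)\in P^2:x\perp y\}$ be the set of *flags*, so $q^{2d-1}\le|\Phi|\le q^{2d}$. The digraph $D$ on $\Phi$ has an arc
$$(x,y)\to(x',y')\quad\text{if and only if}\quad x\perp y'\text{ and }x'\not\perp y.$$
It has no loops or 2-cycles. Two flags are *adjacent*, or *neighbours*, if an arc joins them in either direction.

**Lemma 2** ([4]). *$D$ contains no $L_{d+1}$.*

*Proof.* Suppose $(x_i,y_i)\to(x_j,y_j)$ for all $1\le i<j\le d+1$. For $j\le d$, the point $y_j$ is orthogonal to $x_1,\dots,x_j$ but not to $x_{j+1}$. So $x_1,\dots,x_{d+1}$ are linearly independent. They are all orthogonal to $y_{d+1}$, which is impossible. ∎

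**Theorem 3.** *There are constants $K,\Gamma\ge1$, depending only on $d$, such that for $m=\lceil Kq\sigma\rceil$ the digraph $D$ has at most $(\Gamma q^d)^m/m!$ independent sets of size $m$.*

*Proof of Theorem 1 from Theorem 3.* Let $d=n-1$. Keep each vertex of $D$ independently with probability $m/(e\Gamma q^d)<1$. The expected number of surviving independent $m$-sets is at most $(m/e)^m/m!\le1$. Delete a vertex from each of them. Some outcome gives an $\{I_m,L_n\}$-free oriented graph with at least $mq^{d-1}/(e\Gamma)-1=\Omega(q^d\sigma)$ vertices.

Given a large integer $m'$, choose a prime $q$ between $m'/(4K\log m')$ and $m'/(2K\log m')$. Then $m\le m'$, so
$$r(I_{m'},L_n)=\Omega(q^d\sigma)=\Omega\big(m'^{\,d}/(\log m')^{d-1}\big).$$
Small $m'$ are absorbed in $c_n$. The upper bound is the one quoted from [7]. ∎

The rest of the paper proves Theorem 3.

## 3. Tools

### Incidence bounds

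A *measure* on $P$ is a nonnegative function. Inequalities such as $\mu\le1/k$ are pointwise. For measures $a,b$ put $\operatorname{inc}(a,b)=\sum_{x\perp y}a(x)b(y)$.

Let $M$ be the $0/1$ matrix of the relation $\perp$, and let $J$ be the all-ones matrix. Every row of $M$ has density $p=(q^d-1)/(q^{d+1}-1)\in[\frac1{2q},\frac1q]$. Also $M^2=q^{d-1}\mathrm{Id}+\frac{q^{d-1}-1}{q-1}J$. Hence
$$U=q^{-(d-1)/2}(M-pJ)$$
has operator norm $1$, and
$$\big|\operatorname{inc}(a,b)-p\|a\|_1\|b\|_1\big|=q^{(d-1)/2}|a^{\mathsf T}Ub|\le q^{(d-1)/2}\|a\|_2\|b\|_2. \tag{1}$$
In particular, for $X,Y\subseteq P$,
$$|X||Y|\le zq^{d+1}\quad\Longrightarrow\quad|\Phi\cap(X\times Y)|\le(z+\sqrt z)\,q^d. \tag{2}$$
If $\mu\le1/k$ is a probability measure, then $\sum_y(\mu(y^\perp)-p)^2\le q^{d-1}\|\mu\|_2^2\le q^{d-1}/k$. Therefore
$$\big|\{y:\mu(y^\perp)\le\tfrac1{4q}\}\big|\le16q^{d+1}/k. \tag{3}$$

### Sampling

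Let $\Omega$ be either $P$ with the relation $\perp$, or $\Phi$ with the relation of adjacency. For nonempty $S\subseteq\Omega$, let $\operatorname{Low}_c(S)$ be the set of elements of $\Omega$ related to at most $c|S|/q$ elements of $S$.

**Lemma 4.** *Let $c\in\{\frac14,\frac1{256}\}$, $h\ge1$ and $Z\subseteq\Omega$. There is a family of at most $\exp(O(hq\sigma))$ subsets of $\Omega$ with the following property. For every nonempty $S\subseteq Z$ with $|S|\ge e^{-h}|Z|$, some member $Y$ satisfies*
$$\operatorname{Low}_{c/4}(S)\subseteq Y\subseteq\operatorname{Low}_c(S).$$

*Proof.* Let $k=\lceil 36dq\sigma/c\rceil$. To a tuple in $Z^k$ associate the set $Y$ of elements related to at most $ck/(2q)$ of its entries.

Suppose the entries are independent and uniform in $S$. By Chernoff's bounds, a given element violates one of the inclusions with probability at most $e^{-ck/(12q)}\le q^{-3d}$. So the tuple works for $S$ with probability at least $1/2$.

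A uniform tuple in $Z^k$ therefore works for $S$ with probability at least $e^{-hk}/2$. Take $\lceil2e^{hk}|\Omega|\rceil$ independent such tuples. They all fail for a given $S$ with probability at most $e^{-|\Omega|}$. There are at most $2^{|\Omega|}$ sets $S$, so some choice of tuples works for all of them. ∎

### A matrix estimate

The next proof follows the trace-exponential method of Ahlswede and Winter [1]. It uses the Golden–Thompson inequality: $\operatorname{tr}e^{G+G'}\le\operatorname{tr}(e^Ge^{G'})$ for real symmetric $G,G'$.

**Lemma 5.** *Let $(G_x)_{x\in X}$ be finitely many positive semidefinite $r\times r$ matrices with $\|\sum_xG_x\|\le1$. Let $0<\alpha,\delta\le1$ and $s\ge(4/\alpha)\log(1/\delta)$. Let $H_1,\dots,H_s$ be independent random subsets of $X$ such that $\Pr(x\in H_i)\ge\alpha$ for all $x,i$, and $\|\sum_{x\in H_i}G_x\|\le\delta$ always. Let $X'$ be the set of $x$ lying in at most $w$ of the $H_i$. Then for $\lambda>0$,*
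$$\Pr\Big(\Big\|\sum_{x\in X'}G_x\Big\|>2^w\delta\lambda\Big)\le re^{1-\lambda}.$$

*Proof.* Put $\Sigma_i=\sum_x2^{-|\{j\le i:\,x\in H_j\}|}G_x$ and $\Delta_i=\Sigma_{i-1}-\Sigma_i$. Write $\mathbb E_i$ for expectation given $H_1,\dots,H_{i-1}$. Then $0\preceq\Delta_i\preceq\delta\,\mathrm{Id}$ and $\mathbb E_i\Delta_i\succeq\frac\alpha2\Sigma_{i-1}$.

For $0\le\theta\le1/\delta$ we have $e^{-\theta\Delta_i}\preceq\mathrm{Id}-\theta\Delta_i/2$. So Golden–Thompson gives
$$\mathbb E_i\operatorname{tr}e^{\theta\Sigma_i}\le\operatorname{tr}\Big(e^{\theta\Sigma_{i-1}}\big(\mathrm{Id}-\tfrac{\theta\alpha}4\Sigma_{i-1}\big)\Big)\le\operatorname{tr}e^{\theta(1-\alpha/4)\Sigma_{i-1}}.$$
Iterate from $i=s$ and $\theta=1/\delta$. Since $(1-\alpha/4)^s\le\delta$, we get $\mathbb E\operatorname{tr}e^{\Sigma_s/\delta}\le\operatorname{tr}e^{\Sigma_0}\le er$. Now use Markov's inequality and $\sum_{x\in X'}G_x\preceq2^w\Sigma_s$. ∎

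## 4. Pairs of measures with few incidences

**Proposition 6.** *There is $\gamma=\gamma(d)>0$ such that for $\log\sigma\le w\le\gamma\sigma$ there is a family $\mathcal Q_w$ of at most $\exp(O(wq\sigma))$ subsets of $P$ with the following property. Let $\mu_1,\mu_2$ be probability measures with*
$$\mu_i\le1/k_i,\qquad k_1k_2\ge e^{-w}q^{d+1},\qquad\operatorname{inc}(\mu_1,\mu_2)\le\gamma/q.$$
*Then there are $i\in\{1,2\}$ and $Q\in\mathcal Q_w$ with $|Q|\le32e^wk_i$ and $\mu_i(Q)\ge1/8$.*

*Proof.* For $X,Y\subseteq P$, let $N(X,Y)$ be the squared operator norm of the $X\times Y$ submatrix of $U$, or zero if either set is empty. It is monotone in both sets and at most $1$. Put $\ell=3d+8$ and $s=\lceil32\ell wq\rceil$.

**The family.** For a list of $(d+2)s$ points, its *residual set* consists of the points orthogonal to at most $w$ entries of the list. The family $\mathcal Q_w$ has two kinds of members.

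- It contains every union of at most $16q$ subspaces.
- Consider any two residual sets $R_1,R_2$ and integers $0\le t_1,t_2\le|P|$. If there are sets $Q_1,Q_2$ with
$$|Q_i|=t_i\quad\text{and}\quad N(R_1\setminus Q_1,R_2\setminus Q_2)\le e^{-2w}, \tag{4}$$
fix one such pair and put both sets in $\mathcal Q_w$.

This family has the required size. Now let $\mu_1,\mu_2$ be given.

**Step 1: removing heavy subspaces.** Call a subspace $W$ *$i$-small* if $|W|\le2e^wk_i/q$. Start with $Z_i=\emptyset$. While some $i$-small $W$ has $\mu_i(W\setminus Z_i)>1/(16q)$, replace $Z_i$ by $Z_i\cup W$. This takes at most $16q$ steps, so $Z_i\in\mathcal Q_w$ and $|Z_i|\le32e^wk_i$.

If $\mu_i(Z_i)\ge1/2$ for some $i$, we are done. Otherwise let $\nu_i$ be $\mu_i$ conditioned on $P\setminus Z_i$. Then
$$\nu_i\le2/k_i,\qquad\operatorname{inc}(\nu_1,\nu_2)\le4\gamma/q,\qquad\nu_i(W)\le\tfrac1{8q}\ \text{ for all $i$-small }W.$$
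Put $E_1=\{x:\nu_2(x^\perp)\le\frac1{4q}\}$ and $E_2=\{y:\nu_1(y^\perp)\le\frac1{4q}\}$. By (3), $|E_i|\le32q^{d+1}/k_{3-i}\le32e^wk_i$.

**Step 2: random deletion makes the norm small.** Let $X_i^0=P\setminus E_i$. In round $j=1,\dots,d+2$, sample $s$ points from $\nu_1$ and $s$ points from $\nu_2$, all independently. Let $X_i^j$ consist of the points of $X_i^{j-1}$ orthogonal to at most $w$ of this round's samples from $\nu_{3-i}$. Put $\delta_j=e^{(3j-\ell)w}$.

We claim that with probability $1-o(1)$, for all $0\le j\le d+2$ and all subspaces $W_1,W_2$,
$$\dim W_1+\dim W_2\le d+j\quad\Longrightarrow\quad N(X_1^j\cap W_1,X_2^j\cap W_2)\le\delta_j. \tag{5}$$

For $j=0$, the sum of the squared entries of the submatrix is at most $|W_1||W_2|q^{1-d}\le4/q$. This is at most $\delta_0$ if $\gamma\le1/(2\ell)$.

Now let $j\ge1$, and condition on an outcome of the earlier rounds for which (5) holds at $j-1$. By monotonicity we need only consider $\dim W_1+\dim W_2=d+j$. Then $\dim W_1^\perp+\dim W_2^\perp\le d+1$, so
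$$|W_1^\perp||W_2^\perp|\le4q^{d-1}\le4e^wk_1k_2/q^2.$$
Hence $W_1^\perp$ is 2-small or $W_2^\perp$ is 1-small. By symmetry assume the former.

Let $X=X_1^{j-1}\cap W_1$ and $Y=X_2^{j-1}\cap W_2$. For $x\in X$ let $G_x=g_xg_x^{\mathsf T}$, where $g_x=(U_{xy})_{y\in Y}$. Then $\|\sum_{x\in H}G_x\|=N(H,Y)$ for every $H\subseteq X$.

To each sample $y$ from $\nu_2$ in round $j$, associate the set $H=X\cap y^\perp$ if $y\notin W_1^\perp$, and $H=\emptyset$ otherwise. In the first case $W_1\cap y^\perp$ is a proper subspace of $W_1$. So the induction hypothesis gives $N(H,Y)\le\delta_{j-1}$ in both cases. Since $X$ avoids $E_1$, every $x\in X$ satisfies
$$\Pr(x\in H)\ge\nu_2(x^\perp)-\nu_2(W_1^\perp)\ge\tfrac1{8q}.$$

Apply Lemma 5 with $\alpha=1/(8q)$, $\delta=\delta_{j-1}$ and $\lambda=\sigma^2\le e^{2w}$. We have $X_1^j\cap W_1\subseteq X'$ and $2^w\delta_{j-1}\lambda\le\delta_j$. So (5) fails for this pair with probability at most $|P|e^{1-\sigma^2}$. A union bound over the $q^{O(1)}$ pairs and the $d+2$ rounds proves the claim.

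Let $R_i$ be the residual set of the list of all samples from $\nu_{3-i}$. Then $R_i\setminus E_i\subseteq X_i^{d+2}$. Taking $j=d+2$ and $W_1=W_2=P$ in (5) gives
$$N(R_1\setminus E_1,R_2\setminus E_2)\le e^{-2w}. \tag{6}$$
By Markov's inequality,
$$\mathbb E\,\nu_i(P\setminus R_i)\le(d+2)s\operatorname{inc}(\nu_1,\nu_2)/w=O(\gamma).$$
For small $\gamma$ we may therefore fix an outcome satisfying (6) and $\nu_1(R_1),\nu_2(R_2)\ge3/4$.

**Step 3: conclusion.** By (6), condition (4) can be met for these $R_1,R_2$ with $t_i=|E_i|$. So $\mathcal Q_w$ contains sets $Q_1,Q_2$ satisfying (4), with $|Q_i|\le32e^wk_i$.

Suppose $\nu_i(Q_i)<1/4$ for both $i$. The restriction $a_i$ of $\nu_i$ to $R_i\setminus Q_i$ has $\|a_i\|_1\ge1/2$ and $\|a_i\|_2^2\le2/k_i$. The equality in (1), together with (4), gives
$$\frac1{8q}-\frac{4\gamma}q\le q^{(d-1)/2}e^{-w}\frac2{\sqrt{k_1k_2}}\le\frac{2e^{-w/2}}q\le\frac2{q\sqrt\sigma}.$$
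This is false for $\gamma\le1/64$ and large $q$. Hence $\nu_i(Q_i)\ge1/4$ for some $i$, and then $\mu_i(Q_i)\ge1/8$. ∎

## 5. Sparse sets of flags

Call flags $v=(x,y)$ and $v'=(x',y')$ *linked* if $x\perp y'$ or $x'\perp y$, and *reciprocal* if both hold. They are adjacent exactly when they are linked but not reciprocal.

For nonempty $F,F'\subseteq\Phi$, choose $v\in F$ and $v'\in F'$ independently and uniformly. Let $\beta(F,F')$ be the probability that they are linked, and $\rho(F,F')$ the probability that they are adjacent.

**Lemma 7.** $\ \beta(F,F')\le2\rho(F,F')+8q^{d-1}/\sqrt{|F||F'|}$.

*Proof.* Write $\beta,\rho$ for the two probabilities, and let $f=\sqrt{|F||F'|}$. Let $g(z)$ and $g'(z)$ count the flags of $F$ and $F'$ with second coordinate $z$. Let $\mathcal E$ be the event that $v,v'$ are reciprocal and $g(y)/\sqrt{|F|}\le g'(y')/\sqrt{|F'|}$.

Condition on $y'$. The conditional law $a$ of $x'$ has $\|a\|_2^2=1/g'(y')$. Put $b(z)=\Pr(y=z,\ x\perp y'\mid y')$ if $g(z)/\sqrt{|F|}\le g'(y')/\sqrt{|F'|}$, and $b(z)=0$ otherwise. In the first case $b(z)\le g(z)/|F|\le g'(y')/f$. Thus $\|b\|_2^2\le\|b\|_1g'(y')/f$, and (1) gives
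$$\Pr(\mathcal E\mid y')=\operatorname{inc}(a,b)\le\|b\|_1/q+\sqrt{q^{d-1}\|b\|_1/f}.$$

Since $\mathbb E\|b\|_1\le\beta$, concavity gives $\Pr(\mathcal E)\le\beta/q+\sqrt{\beta q^{d-1}/f}$. The same bound holds with $F$ and $F'$ interchanged, and the two events cover all reciprocal pairs. So
$$\beta-\rho\le2\beta/q+2\sqrt{\beta q^{d-1}/f}\le\beta/2+4q^{d-1}/f.\qquad∎$$

**Lemma 8.** *Let $u\ge1$ and let $F\subseteq\Phi$ satisfy $|F|\ge e^{-u}q^d$. Let $\mu_1,\mu_2$ be the laws of the two coordinates of a uniform flag of $F$. There are $k_1,k_2>0$ and probability measures $\mu_1^*,\mu_2^*$ with*
$$\mu_i^*\le4\mu_i,\qquad\mu_i^*\le4/k_i,\qquad k_1k_2\ge e^{-2u}q^{d+1}/16.$$
*Moreover, $\beta(F,F)\ge\operatorname{inc}(\mu_1,\mu_2)\ge e^{-u}/(512q)$.*

*Proof.* Let $1/k_i$ be the least $\theta$ for which $\{x:\mu_i(x)\le\theta\}$ has $\mu_i$-mass at least $1/4$. Let $\mu_i^*$ be $\mu_i$ conditioned on this set.

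The set $X_i=\{x:\mu_i(x)\ge1/k_i\}$ has mass at least $3/4$ and size at most $k_i$. So $X_1\times X_2$ contains at least half of $F$. With $z=k_1k_2/q^{d+1}$, (2) gives $z+\sqrt z\ge e^{-u}/2$. Hence $z\ge e^{-2u}/16$.

We have $\operatorname{inc}(\mu_1,\mu_2)=\Pr(x\perp y')\le\beta(F,F)$. If $z\le256$, the flags of $F$ in $X_1\times X_2$ give
$$\operatorname{inc}(\mu_1,\mu_2)\ge|F|/(2k_1k_2)\ge e^{-u}/(512q).$$
If $z>256$, then (1) gives
$$16\operatorname{inc}(\mu_1,\mu_2)\ge\operatorname{inc}(\mu_1^*,\mu_2^*)\ge\frac1{2q}-\frac4{q\sqrt z}\ge\frac1{4q}.\qquad∎$$

**Lemma 9.** *If $u\ge1$ and $F\subseteq\Phi$ satisfies $|F|\ge e^{-u}q^d$, then $|\operatorname{Low}_{1/256}(F)|=O(e^{2u}q^d)$.*

*Proof.* Let $F'=\operatorname{Low}_{1/256}(F)$. We may assume $|F||F'|>2^{20}q^{2d}$, since otherwise the bound holds. Lemma 7 then gives $\beta(F,F')\le1/(64q)$.

So at least $3/4$ of the flags $(x',y')\in F'$ are linked to at most $|F|/(16q)$ members of $F$. In the notation of Lemma 8, these flags satisfy $\mu_2^*(x'^\perp)\le\frac1{4q}$ and $\mu_1^*(y'^\perp)\le\frac1{4q}$. By (3), they lie in a product $X\times Y$ with
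$$|X||Y|\le64^2q^{2d+2}/(k_1k_2)=O(e^{2u}q^{d+1}).$$
Now apply (2). ∎

Call $F\subseteq\Phi$ *$u$-sparse* if $|F|\ge e^{-u}q^d$ and every member of $F$ has at most $u|F|/(q\sigma)$ neighbours in $F$.

**Lemma 10.** *There is $\eta=\eta(d)\in(0,1)$ with the following property. For $1\le u\le\eta\sigma$ there is a family of at most $\exp(O(uq\sigma))$ subsets of $\Phi$, each of size at most $e^{O(u)}q^d$, such that every $u$-sparse $F$ satisfies $|F\cap Z|\ge e^{-O(u)}|F|$ for some member $Z$.*

*Proof.* Given $F$, we construct $Z$ and check that it lies in a family of the required size that does not depend on $F$.

By Lemma 7, $\beta(F,F)\le10e^u/q$. Delete the flags linked to more than $20e^u|F|/q$ members of $F$. At least half remain. It suffices to treat the remaining set, which we now call $F$.

Put $\tau=2u/\sigma\le2\eta$. Now $|F|\ge e^{-2u}q^d$. Each member of $F$ is adjacent to at most $\tau|F|/q$ members and linked to at most $40e^u|F|/q$ members. Apply Lemma 8 with $2u$ in place of $u$, and write $\beta=\beta(F,F)$. Then
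$$k_1k_2\ge e^{-4u}q^{d+1}/16,\qquad q\beta\ge e^{-2u}/512. \tag{7}$$

**Case 1: $q\beta>10(d+1)\tau$.** Put $\kappa=\beta/(10(d+1))$, so $\kappa>\tau/q$. For $y\in P$ and $Y\subseteq P$, let $b_y(Y)$ be the fraction of flags $(x',y')\in F$ with $x'\perp y$ and $y'\in Y$. Choose a subspace $W(y)$ maximizing $b_y(W)-\kappa\dim W$. Maximality gives
$$b_y(P\setminus W(y))\le\beta/10,\qquad b_y(W(y)\setminus W')\ge\kappa\ \text{ for every subspace }W'\subsetneq W(y). \tag{8}$$
If $(x,y)\in F$, then $W(y)\subseteq x^\perp$. Otherwise (8), with $W'=W(y)\cap x^\perp$, would give $(x,y)$ at least $\kappa|F|>\tau|F|/q$ neighbours in $F$.

Independent uniform $v,v'\in F$ are reciprocal with probability at least $\beta-\tau/q\ge0.9\beta$. By the first part of (8), with probability at least $\beta/2$ both $y'\in W(y)$ and $y\in W(y')$. By symmetry, with probability at least $\beta/4$ these hold together with $\dim W(y')\le\dim W(y)$.

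Let $\phi(v)$ be the probability of this last event given $v$. The event implies $x\perp y'$, so $v$ and $v'$ are linked. Hence
$$\mathbb E\,\phi(v)\ge\beta/4,\qquad q\phi(v)\le40e^u. \tag{9}$$

Sample $q$ independent uniform flags $(x_i,y_i)$ from $F$, and put $W_i=W(y_i)$. Independently sample $d+1$ further *batches*, each of $q$ independent uniform flags from $F$. For $y\in P$, let $\widehat W(y)$ be the span of the points $y'$ over all flags $(x',y')$ in the batches with $x'\perp y$. Define
$$Z=\big\{(x,y)\in\Phi:\ x\in\widehat W(y)^\perp,\text{ and some $i$ has }y\in W_i\text{ and }\dim W_i\le\dim\widehat W(y)\big\}.$$
This set is determined by $O(q)$ subspaces and flags, so there are $\exp(O(q\sigma))$ possibilities for it. Also
$$|Z|\le\sum_{i=1}^q2q^{\dim W_i-1}\cdot2q^{d-\dim W_i}=4q^d.$$

Fix $v=(x,y)\in F$. By (9), the probability that some $i$ has $y\in W_i$ and $\dim W_i\le\dim W(y)$ is at least
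$$\tfrac12\min(1,q\phi(v))\ge q\phi(v)/(80e^u).$$

Independently of this, the batches contain no neighbour of $v$ with probability at least $1-(d+1)\tau\ge1/2$, for small $\eta$. This event implies $\widehat W(y)\subseteq x^\perp$. Condition on it, so that the batches consist of independent uniform non-neighbours of $v$ in $F$.

Expose the batches in turn, and track the span of those $y'\in W(y)$ that occur in a flag $(x',y')$ with $x'\perp y$. The flags counted in the second part of (8) are reciprocal to $v$, so they are non-neighbours. Thus, while this span is not all of $W(y)$, the next batch enlarges it with probability at least $\frac12\min(1,q\kappa)$. By (7) this is at least $e^{-O(u)}$. After $d+1$ batches we therefore have $\widehat W(y)\supseteq W(y)$ with conditional probability at least $e^{-O(u)}$.

It follows that $\Pr(v\in Z)\ge e^{-O(u)}q\phi(v)$. By (7) and (9), $\mathbb E|F\cap Z|\ge e^{-O(u)}|F|$, so a suitable $Z$ exists.

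**Case 2: $q\beta\le10(d+1)\tau$.** With (7) this gives $\sigma=O(ue^{2u})$. So $w=11u$ satisfies $w\ge\log\sigma$ for large $q$.

Let $\xi=q\operatorname{inc}(\mu_1,\mu_2)$, so $0<\xi\le20(d+1)\eta$. For small $\eta$ we have $w\le\gamma\sigma$, $64\xi\le\gamma$ and $128\xi\le1/16$.

Put $X_i=\{x:\mu_{3-i}(x^\perp)\le8\xi/q\}$. By Markov's inequality $\mu_i(X_i)\ge7/8$, so $\mu_i^*(X_i)\ge1/2$. Let $\mu_i'$ be $\mu_i^*$ conditioned on $X_i$. Then
$$\mu_i'\le8\mu_i,\qquad\mu_i'\le8/k_i,\qquad\operatorname{inc}(\mu_1',\mu_2')\le\gamma/q,\qquad k_1k_2/64\ge e^{-w}q^{d+1}.$$

Apply Proposition 6 to $\mu_1',\mu_2'$. By the symmetry between the coordinates, assume it gives $Q\in\mathcal Q_w$ with $|Q|\le4e^wk_1$ and $\mu_1'(Q)\ge1/8$. Then $S_1=Q\cap X_1$ satisfies $|S_1|\ge k_1/64\ge e^{-O(u)}|Q|$.

Lemma 4, applied to $Q$, gives a set $Y_2$ with $\operatorname{Low}_{1/16}(S_1)\subseteq Y_2\subseteq\operatorname{Low}_{1/4}(S_1)$. By (3) and (7),
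$$|Y_2|=O(q^{d+1}/k_1)\le e^{O(u)}k_2.$$
Each point outside $Y_2$ is orthogonal to more than $|S_1|/(16q)$ points of $S_1$, while each $x\in S_1$ has $\mu_2(x^\perp)\le8\xi/q$. Double counting gives $\mu_2(P\setminus Y_2)\le128\xi\le1/16$.

Hence $\mu_2'(Y_2)\ge1/2$, and $S_2=Y_2\cap X_2$ satisfies $|S_2|\ge k_2/16\ge e^{-O(u)}|Y_2|$. Repeat the previous paragraph with $S_2\subseteq Y_2$ in place of $S_1\subseteq Q$. We obtain $Y_1$ with $|Y_1|=O(q^{d+1}/k_2)$ and $\mu_1(P\setminus Y_1)\le1/16$.

The set $Z=\Phi\cap(Y_1\times Y_2)$ contains at least $7/8$ of $F$. By (2) and (7), $|Z|\le e^{O(u)}q^d$. Each of the successive choices $Q,Y_2,Y_1$ is made from $\exp(O(uq\sigma))$ possibilities, which depend only on $u$ and the earlier choices. ∎

**Proposition 11.** *There is $A=A(d)$ such that for $1\le u\le\eta\sigma$ there is a family $\mathcal C_u$ of subsets of $\Phi$ with*
$$|\mathcal C_u|\le e^{Auq\sigma},\qquad|C|\le e^{Au}q^d\quad(C\in\mathcal C_u), \tag{10}$$
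*and with the following property. Let $I\subseteq\Phi$, and suppose that every member of some $u$-sparse set $F$ has at most $t$ neighbours in $I$. Then $|I\setminus C|\le1024\,tq$ for some $C\in\mathcal C_u$.*

*Proof.* Take $Z$ from Lemma 10 and put $S=F\cap Z$. Then $|S|\ge e^{-O(u)}q^d$ and $|S|\ge e^{-O(u)}|Z|$. Lemma 4, applied to $Z$, gives a set $C$ with
$$\operatorname{Low}_{1/1024}(S)\subseteq C\subseteq\operatorname{Low}_{1/256}(S).$$
Let $\mathcal C_u$ consist of all sets obtained in this way. There are at most $\exp(O(uq\sigma))$ of them, and each has size at most $e^{O(u)}q^d$ by Lemma 9. Counting adjacent pairs between $I\setminus C$ and $S$ gives $|I\setminus C|\,|S|/(1024q)\le t|S|$. ∎

## 6. Proof of Theorem 3

Increase $A$ so that $A\ge d/\eta$. Let $u^*$ be the least power of $2$ exceeding $\eta\sigma$, and put $\mathcal C_{u^*}=\{\Phi\}$. This family also satisfies (10). Set
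$$\varepsilon=\frac1{24A},\qquad B=\frac{3072A}{\varepsilon},\qquad K=8(A+dB),\qquad m=\lceil Kq\sigma\rceil.$$

Call an independent $m$-set $I$ *$u$-covered* if $|I\setminus C|\le Buq$ for some $C\in\mathcal C_u$. Every such $I$ is $u^*$-covered. Hence either $I$ is 1-covered, or there is a power of two $u\in[1,\eta\sigma]$ for which $I$ is $2u$-covered but not $u$-covered. We count *orderings* of the sets of each type.

The 1-covered sets have at most
$$e^{Aq\sigma}\cdot2^m\cdot q^{2dBq}\cdot(e^Aq^d)^m=(O(q^d))^m$$
orderings in total. The factors account for $C$, the positions of the entries outside $C$, those entries, and the remaining entries.

Now fix $u$, and let $I$ be $2u$-covered by $C\in\mathcal C_{2u}$ but not $u$-covered. We define three subsets $T_0,T_1,T_2$ of $I$ which, together with $C$, determine a small set containing the rest of $I$.

**The set $T_0$.** Put $T_0=I\setminus C$. Then $|T_0|\le2Buq\le m/4$.

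**The set $T_1$.** Call a flag *heavy* if it has more than $t=3Au/\varepsilon$ neighbours in $I$. Sample $\lceil\varepsilon m\rceil$ independent uniform members of $I$. A heavy flag has no neighbour in the sample with probability at most $e^{-\varepsilon t}=e^{-3Au}$. So we can fix a sample for which the number of heavy flags of $C$ with no neighbour in it is at most $e^{-3Au}|C|\le e^{-u}q^d$.

Let $T_1$ be the set of sampled flags that lie in $C$. Let $C_0$ be the set of flags of $C$ with no neighbour in $T_0\cup T_1$. Then $C_0$ contains $I\cap C$, and it contains at most $e^{-u}q^d$ heavy flags.

We claim that every $C'\subseteq C_0$ with $|C'|\ge2e^{-u}q^d$ has a member with at least $u|C'|/(2q\sigma)$ neighbours in $C'$. Otherwise the non-heavy flags of $C'$, which make up at least half of $C'$, form a $u$-sparse set. Since $1024t=Bu$, Proposition 11 would then show that $I$ is $u$-covered, a contradiction.

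**The set $T_2$.** Run the Kleitman–Winston algorithm [9], starting with $C'=C_0$ and $T_2=\emptyset$. While $|C'|\ge2e^{-u}q^d$, let $v$ be a flag of $C'$ with the most neighbours in $C'$, breaking ties by a fixed order on $\Phi$.

- If $v\notin I$, delete $v$ from $C'$.
- If $v\in I$, add $v$ to $T_2$, and delete $v$ and its neighbours from $C'$.

By the claim, each addition to $T_2$ multiplies $|C'|$ by at most $e^{-u/(2q\sigma)}$. Since $|C_0|\le e^{2Au}q^d$,
$$|T_2|\le2(2A+1)q\sigma+1\le\varepsilon m.$$
The final set $C^*$ has size less than $2e^{-u}q^d$ and contains $I\setminus(T_0\cup T_2)$. An examined flag belongs to $I$ exactly when it belongs to $T_2$. So $C^*$ is determined by $(C,T_0,T_1,T_2)$.

**Counting.** An ordering of $I$ is specified by the following choices.

1. The set $C$, in at most $e^{2Auq\sigma}$ ways.
2. For each position, which of $T_0,T_1,T_2$ contain its entry, in at most $8^m$ ways altogether.
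3. At most $2Buq$ entries in $T_0$, each in at most $e^{d\sigma}q^d$ ways.
4. At most $3\varepsilon m\le m/8$ entries in $T_1\cup T_2\subseteq C$, each in at most $e^{2Au}q^d$ ways.
5. The remaining entries, of which there are at least $m/2$. They lie in $C^*$, so each can be chosen in at most $2e^{-u}q^d$ ways.

The number of orderings of all sets of this type is therefore at most
$$(16q^d)^m\exp\Big(u\big[2(A+dB)q\sigma+6A\varepsilon m-m/2\big]\Big)\le(16q^d)^m,$$
because $2(A+dB)q\sigma\le m/4$ and $6A\varepsilon=1/4$.

There are at most $\sigma\le2^m$ values of $u$. So the independent $m$-sets have at most $(\Gamma q^d)^m$ orderings in total, for some $\Gamma=\Gamma(d)$. Dividing by $m!$ proves Theorem 3, and with it Theorem 1. ∎
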